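# One electrocardiogram determines the scar and the stimulus in the bidomain–torso model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove uniqueness for a noninvasive inverse problem in the nonlinear, three-dimensional bidomain–torso model, with unequal anisotropy ratios. One recording of the potential, on an arbitrarily small part of the body surface and for an arbitrarily short time, determines both the scar and the spatial profile of the stimulus. The scar may be insulating or may conduct with an unknown conductivity. The nonlinear part of the ionic model may also be unknown. The main hypotheses are that the stimulus has a sufficiently flat onset and that a "window" in the heart wall is free of scar and stimulus. Where the wall is analytic and the fibres are tangent to its surface, an arbitrarily thin tube about one transmural ray is a window. An example shows that the window cannot be omitted.

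## 1. Introduction

Locating infarct scars and activation sites from electrical recordings is a central inverse problem of cardiac electrophysiology. The reference model is the bidomain system coupled to the torso [5], and the natural datum is the electrocardiogram (ECG).

**Known results.** Beretta, Cerutti and Pierotti [3] proved that one measurement determines insulating Lipschitz cavities for the stationary planar equation $-\operatorname{div}(A\nabla u)+u^3=f$, with $A$ constant. They left open the cases of three dimensions and of variable $A$.

The strongest single-measurement result for scars that we know is due to Aspri, Beretta, Francini, Pierotti and Vessella [1]. It treats the time-dependent monodomain model in dimensions two and three, with known initial activation and insulating $C^{2,\alpha}$ cavities away from the boundary. Small conducting inclusions are studied in [2], and recovery from a whole Neumann-to-Dirichlet map in [4]. All these works use the monodomain approximation and measure the *transmembrane* potential *on the heart*.

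The ECG carries less information. At each fixed time, the map from the transmembrane potential to the ECG has an infinite-dimensional kernel. Burger, Mardal and Nielsen [7] and Kalinin, Shlapunov and Ushenin [11] obtain uniqueness in a known geometry under additional conditions. The evolution problem in [11] has a linear reaction term. Reconstruction constrained by the nonlinear bidomain equations is studied numerically in [15].

**What is new.** To our knowledge, Theorem 1 is the first uniqueness theorem for a scar in the bidomain model, and the first from body-surface data. It also covers conducting scars of arbitrary size with one measurement, and it recovers an unknown stimulus. The proof has three steps.

1. One recording of the nonlinear system determines the response of the linearized system at every frequency (§4).
2. The ECG supplies only three of the four Cauchy data on the heart surface. We recover the fourth from causality and propagation of analytic singularities (§5).
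3. Unique continuation and conservation of intracellular charge identify the stimulus and the scar (§6).

The passage from a parabolic to a wave equation is classical; see [12]. Special time profiles have been used, in a different way, for linear single-measurement problems [14]. Step 2 uses Sjöstrand's analytic calculus [19] and is in the spirit of Schapira's work on reflection of analytic singularities [18].

## 2. The model and the results

A domain is a connected open set. All coefficients are real, and all conductivities are symmetric, bounded and uniformly positive definite.

### 2.1. The model

The following objects are **known**.

- Bounded Lipschitz domains $H\Subset\Omega\subset\mathbb R^3$, the heart wall and the body. The set $\Omega_0=\Omega\setminus\overline H$ is connected.
- A nonempty open set $\Sigma\subset\partial\Omega$.
- Lipschitz conductivities $\sigma_i,\sigma_e,\sigma_0$ on $\mathbb R^3$. We write $L_i=\operatorname{div}(\sigma_i\nabla\,\cdot)$ and $L_e=\operatorname{div}(\sigma_e\nabla\,\cdot)$.
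- A constant matrix $J$, the linearization of the ionic model at rest.
- A bounded pulse $a(t)$ satisfying

$$a\text{ is positive and nondecreasing on some }(0,t_0],\qquad \lim_{t\downarrow0}t\log a(t)=-\infty. \tag{P}$$

For example, $a$ may start as any positive multiple of $e^{-1/t^2}$. Its later shape and size are arbitrary.

The **unknown configuration** $(M,\Omega_e,\gamma,R,g)$ consists of the following.

- A Lipschitz domain $M\subset H$, the excitable tissue. The scar is $H\setminus M$, and it may reach $\partial H$.
- A Lipschitz domain $\Omega_e$ with $M\cup\Omega_0\subset\Omega_e\subset\Omega$, and a measurable conductivity $\gamma$ on $\Omega_e$, equal to $\sigma_e$ on $M$ and to $\sigma_0$ on $\Omega_0$. The part of the scar in $\Omega_e$ conducts, and the rest is insulating.
- Ionic kinetics $F(x,y)=Jy+R(x,y)$, where $y=(v,w)\in\mathbb R\times\mathbb R^m$. The function $R$ is measurable in $x$ and locally Lipschitz in $y$, uniformly in $x$. It satisfies $|R(x,y)|\le C|y|^2$ for $|y|\le1$.
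- A stimulus profile $g\in L^2(M)$.

Write $F=(F_v,F_w)$. The bidomain–torso system is

$$
\begin{aligned}
\partial_tv-L_iu_i&=F_v(x,v,w)+a(t)g(x),\qquad v=u_i-u_e &&\text{in }M,\\
\partial_tw&=F_w(x,v,w)&&\text{in }M,\\
\operatorname{div}(\gamma\nabla u_e+\mathbf 1_M\sigma_i\nabla u_i)&=0&&\text{in }\Omega_e .
\end{aligned}\tag{2.1}
$$

The conormal derivative of $u_i$ vanishes on $\partial M$, and that of $u_e$ on $\partial\Omega_e$. Initially $(v,w)=0$, and we normalize by $\int_\Sigma u_e=0$. The **ECG** is $u_e|_\Sigma$.

The assumptions include the FitzHugh–Nagumo, Aliev–Panfilov, Rogers–McCulloch and Hodgkin–Huxley kinetics, with the rest state moved to the origin.

### 2.2. Windows

Throughout, $U\Subset\Omega$ is open, $U\cap H$ is connected, and $\Gamma=U\cap\partial H$ is nonempty. Let $\nu$ be the inward unit normal of $H$. A configuration is **clear on $U$** if $U\subset\Omega_e$, $U\cap H\subset M$, and $g=0$ on $U\cap H$. Put

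$$q_i=\xi\cdot\sigma_i(x)\xi,\qquad q_e=\xi\cdot\sigma_e(x)\xi,\qquad c(x,\xi)=\Big(\frac{q_iq_e}{q_i+q_e}\Big)^{1/2}.$$

A **normal chord** is a solution $(x(r),\xi(r))$, $0\le r\le L$, of $\dot x=\partial_\xi c$, $\dot\xi=-\partial_xc$, $c=1$, such that:

- $x(0)\in\partial H$ and $\xi(0)$ is a positive multiple of $\nu$;
- $x(r)\in H$ for $0<r<L$;
- the curve meets $\partial H$ transversally at $r=L$.

We call $U$ a **window** if it is of one of the following two types.

**Type (A): arbitrary anisotropy.** The tensors $\sigma_i,\sigma_e$ and the surface $\partial H$ are real analytic in $U$. The set $U$ contains $x([0,L])$ for some normal chord. In addition, one of the following holds.

- **(A1)** For every $x\in\Gamma$ and every real $\xi\notin\mathbb R\nu$, the quartic $z\mapsto(q_iq_e-q_i-q_e)(x,\xi+z\nu)$ has a nonreal root.
- **(A2)** $\Gamma=\partial H$, and this surface is connected.

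**Type (E): equal anisotropy, without analyticity.** In $U$, the tensor $\sigma_e$ and the surface $\partial H$ are smooth, and $\sigma_i=\kappa\sigma_e$ with $\kappa$ constant. Let $d$ be the path distance in $U\cap\overline H$ for the Riemannian metric dual to $c^2$. There are $x_0\in\Gamma$ and $r_0>\ell>0$ such that the ball $\{d(x,x_0)\le r_0\}$ is compact and $d(x,\Gamma)\le\ell$ on it. Thus the window is a piece of wall that is wider than it is thick.

*Condition (A1) holds whenever $\sigma_i\nu$ and $\sigma_e\nu$ are parallel on $\Gamma$.* Indeed, after a real translation of $z$ we then have $q_k=\alpha_kz^2+\beta_k$ with $\alpha_k,\beta_k>0$, for $k=i,e$. The quartic is a quadratic in $Z=z^2$ with positive leading coefficient. It is nonpositive at $Z=-\min_k(\beta_k/\alpha_k)$, so it has a negative root.

In particular, (A1) holds for transversely isotropic tissue with fibres tangent to the surface, for all anisotropy ratios. In the standard slab with linearly rotating fibres, a thin tube about any perpendicular transmural segment is a window.

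### 2.3. Main results

**Theorem 1.** *Let two configurations be clear on a common window. Suppose that their ECGs agree on $\Sigma\times(0,t_*)$ for some $t_*>0$.*

1. *If $M_1=M_2$, then $g_1=g_2$.*
2. *Suppose that $\int g_1\ne0$, and that $g_1,g_2$ vanish outside some domain $S\subset M_1\cap M_2$. Then $M_1=M_2$ and $g_1=g_2$.*

No relation is assumed between the two scar conductivities or between $R_1$ and $R_2$. If the medium is known, part 1 shows that the ECG determines the entire solution of (2.1) for as long as it exists.

With an additional measurement on the heart, no window is needed.

**Theorem 2.** *The conclusions of Theorem 1 hold for configurations clear on a set $U$ that need not be a window, provided that also $v_1=v_2$ on $\Gamma\times(0,t_*)$.*

**Example: Theorem 1 fails without the window.** Let $H$ be the unit ball and let $\sigma_i,\sigma_e$ be scalar constants. Take $M=\{\varrho<|x|<1\}$ with $0<\varrho<1/2$, take $\Omega_e=\Omega$, and let $R$ be independent of $x$. Let $g$ be radial and supported in $\{1/2<|x|<1\}$.

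Let $(v,w)$ be the radial solution of the Neumann reaction–diffusion system with diffusivity $\sigma_i\sigma_e/(\sigma_i+\sigma_e)$. Set

$$u_e=-\frac{\sigma_i}{\sigma_i+\sigma_e}\big(v-v|_{\partial H}\big)\quad\text{in }M.$$

Extend $u_e$ continuously, by zero to $\Omega_0$ and by a spatial constant to the scar. The total current vanishes, so (2.1) holds. The ECG is identically zero for every such $\varrho$ and $g$. Here the heart wall and its conductivities are analytic and the root condition in (A1) holds, but every normal chord meets the scar.

## 3. The forward problem

We use a version of the bidomain operator of [6]. For $v\in H^1(M)$, let $Ev$ minimize

$$\int_M\sigma_i\nabla(v+u)\cdot\nabla(v+u)+\int_{\Omega_e}\gamma\nabla u\cdot\nabla u$$

over $u\in H^1(\Omega_e)$ with $\int_\Sigma u=0$. Then $E:H^1(M)\to H^1(\Omega_e)$ is bounded and linear.

The minimum is a quadratic form in $v$, comparable to $\|\nabla v\|_2^2$. It defines a self-adjoint operator $B\ge0$ on $L^2(M)$ with form domain $H^1(M)$ and compact resolvent. The kernel of $B$ consists of the constants.

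If $Bv=f$, then $u_e=Ev$ and $u_i=v+u_e$ satisfy

$$\int_M\sigma_i\nabla u_i\cdot\nabla\phi=\int_Mf\phi,\qquad \int_{\Omega_e}\gamma\nabla u_e\cdot\nabla\psi=-\int_Mf\psi \tag{3.1}$$

for all $\phi\in H^1(M)$ and $\psi\in H^1(\Omega_e)$. We interpret (2.1) as

$$v(t)=\int_0^te^{-(t-r)B}(F_v+ag)(r)\,dr,\qquad w(t)=\int_0^tF_w(r)\,dr,\qquad u_e=Ev. \tag{3.2}$$

On a three-dimensional Lipschitz domain, weak Neumann solutions with measurable elliptic coefficients and $L^2$ right-hand side are Hölder continuous up to the boundary [17]. Hence (3.1) gives a continuous embedding $D(B)\subset C^\alpha(\overline M)$ for some $\alpha>0$. Moreover, $\|v\|_\infty\le C\|v\|_{C^\alpha}^\theta\|v\|_2^{1-\theta}$ with $\theta=3/(3+2\alpha)<1$. The spectral theorem therefore yields

$$\|e^{-tB}\|_{L^2\to L^\infty}\le Ct^{-\theta},\qquad \|e^{-tB}\|_{L^2\to H^1}\le Ct^{-1/2}\qquad(0<t\le1).$$

Both bounds are integrable. By contraction, (3.2) has a unique maximal solution $y=(v,w)$ that is continuous with values in $L^\infty$, and $v$ is continuous with values in $H^1$.

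For small $t$, the quantity $n(t)=\sup_{r\le t}\|y(r)\|_\infty$ satisfies $n(t)\le Ct^{1-\theta}(n(t)+a(t))$. After decreasing $t_0$, we get

$$\|y(t)\|_\infty\le Ca(t),\qquad \|R(\cdot,y(t))\|_2\le Ca(t)^2\qquad(0<t\le t_0). \tag{3.3}$$

We will use the following standard form of unique continuation.

**(UC)** *Let $\mathcal L_1,\dots,\mathcal L_N$ be scalar second-order elliptic operators with real Lipschitz leading coefficients and bounded lower-order coefficients. Let $u_k\in H^2_{\rm loc}$ satisfy $\sum|\mathcal L_ku_k|\le C\sum|u_k|$ in a domain. If all $u_k$ vanish on a common nonempty open set, they vanish throughout the domain.*

The operators need not coincide. If $d\psi\neq0$ and $K$ is large, the weight $\phi=e^{K\psi}$ gives, for each of them, the local Carleman estimate

$$\tau^3\|e^{\tau\phi}u\|_2^2+\tau\|e^{\tau\phi}\nabla u\|_2^2\le C\|e^{\tau\phi}\mathcal L_ku\|_2^2\qquad(\tau\text{ large});$$

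see [9, Chapter XXVIII]. One adds these estimates and argues as for a single equation. Extension by zero gives uniqueness from Cauchy data on an open piece of Lipschitz boundary.

## 4. One nonlinear recording determines the linear response

**Proposition 3.** *For $j=1,2$, let $O_j$ be a bounded linear map from $H^1(M_j)$ into a fixed Hilbert space. Suppose that $O_1v_1(t)=O_2v_2(t)$ for all small $t>0$. Then the meromorphic function*

$$\Delta(\mu)=O_1(\mu+B_1)^{-1}g_1-O_2(\mu+B_2)^{-1}g_2$$

*vanishes identically.*

**Proof.** Choose $t_0$ so that the hypothesis and (3.3) hold on $(0,t_0]$. Later values of $a$ play no role, so redefine $a(t)=a(t_0)$ for $t\ge t_0$. Put $\mathcal A(s)=\int_0^\infty e^{-st}a(t)\,dt$.

*Step 1: a bound for $\Delta$.* Monotonicity gives $a(t)e^{-st/2}\le(s/2)\mathcal A(s/2)$. Hence, for $s\ge1$,

$$\int_0^\infty e^{-st}a(t)^2\,dt+e^{-st_0}\le Cs^2\mathcal A(s/2)^2=:\varepsilon(s).$$

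For either configuration, let $\hat y(s)=\int_0^{t_0}e^{-st}y(t)\,dt$. By (3.2) and (3.3), with errors measured in $L^2$,

$$
\begin{aligned}
(s+B)\hat v&=J_{vv}\hat v+J_{vw}\hat w+\mathcal A(s)g+O(\varepsilon(s)),\\
s\hat w&=J_{wv}\hat v+J_{ww}\hat w+O(\varepsilon(s)).
\end{aligned}
$$

For large real $s$, set

$$\mu(s)=s-J_{vv}-J_{vw}(s-J_{ww})^{-1}J_{wv}=s+O(1).$$

Eliminating $\hat w$ gives $\hat v=\mathcal A(s)(\mu(s)+B)^{-1}g+O(\varepsilon(s))$ in $H^1(M)$. Since $O_1\hat v_1=O_2\hat v_2$, we obtain

$$\|\Delta(\mu(s))\|\le Cs^2e^{-\delta(s)},\qquad \delta(s)=2\Lambda(s/2)-\Lambda(s),\qquad \Lambda=-\log\mathcal A. \tag{4.1}$$

*Step 2: growth of $\delta$.* By Hölder's inequality $\Lambda$ is concave, so $\delta$ is nondecreasing. The bounds $a(t)e^{-st}/s\le\mathcal A(s)\le C/s$, valid for each $t>0$, give $\Lambda(s)/s\to0$. Telescoping yields

$$\frac{\Lambda(s)}s=\sum_{n\ge1}\frac{\delta(2^ns)}{2^ns}. \tag{4.2}$$

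By (P), $a(t)\le C_Ne^{-N/t}$ for every $N$. Since $N/t+st/2\ge\sqrt{2Ns}$, it follows that $\Lambda(s)/\sqrt s\to\infty$.

A bound $\delta(s)\le C\sqrt s$ for all large $s$ would contradict this, by (4.2). So there are $s_n\to\infty$ with $\delta(s_n)/\sqrt{s_n}\to\infty$.

*Step 3: a Phragmén–Lindelöf argument.* For $\operatorname{Re}k\ge1$ and $\lambda\ge0$,

$$|k^2+\lambda|=|k+i\sqrt\lambda|\,|k-i\sqrt\lambda|\ge\max(1,\sqrt\lambda).$$

Thus $D(z)=\Delta((1+z)^2)$ is bounded and holomorphic for $\operatorname{Re}z>0$.

Put $r_n=2\sqrt{s_n}$. For large $n$ and $z\in[r_n,2r_n]$, we have $(1+z)^2\in\mu([s_n,20s_n])$. By (4.1) and the monotonicity of $\delta$,

$$\log\|D(z)\|\le-N_nr_n\quad\text{on }[r_n,2r_n],\qquad N_n\to\infty.$$

Let $h$ be the harmonic measure of $[1,2]$ in $\{\operatorname{Re}z>0\}\setminus[1,2]$. Hopf's lemma gives $h(x)\ge c_0x$ for small $x>0$. For fixed $x>0$, the two-constants theorem now gives

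$$\log\|D(x)\|\le C-N_nr_nh(x/r_n)\le C-c_0N_nx\longrightarrow-\infty .$$

Hence $\Delta\equiv0$. ∎

Suppose now that the ECGs agree. Apply Proposition 3 with $O_jv=E_jv|_\Sigma$. The difference of the functions $E_j(\mu+B_j)^{-1}g_j$ solves $\operatorname{div}(\sigma_0\nabla u)=0$ in $\Omega_0$, with zero Cauchy data on $\Sigma$. By (UC),

$$E_1(\mu+B_1)^{-1}g_1=E_2(\mu+B_2)^{-1}g_2\quad\text{in }\Omega_0. \tag{4.3}$$

## 5. Recovering the missing Cauchy datum

In this section we prove, under the hypotheses of Theorem 1, that

$$(\mu+B_1)^{-1}g_1=(\mu+B_2)^{-1}g_2\quad\text{on }\Gamma_0 \tag{5.1}$$

for a nonempty open set $\Gamma_0\subset\Gamma$ independent of $\mu$.

### 5.1. An auxiliary wave system

Fix a nonzero $\zeta\in C_c^\infty(0,1)$ with $\zeta\ge0$. For an auxiliary time $T\in\mathbb R$, put

$$V_j(T)=\int_{-\infty}^T\frac{\sin((T-r)\sqrt{B_j})}{\sqrt{B_j}}\,g_j\,\zeta(r)\,dr .$$

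This function is smooth with values in $D(B_j)$, vanishes for $T\le0$, and solves $V_j''+B_jV_j=\zeta g_j$. It grows at most linearly, and its Laplace transform at $k>0$ is $\hat\zeta(k)(k^2+B_j)^{-1}g_j$. By (4.3), $E_1V_1=E_2V_2$ in $\Omega_0\times\mathbb R$.

For the rest of §5, write $v=V_1-V_2$, $u_e=E_1V_1-E_2V_2$ and $u_i=v+u_e$. Both configurations are clear on $U$, so (3.1) gives

$$
\begin{aligned}
&\partial_T^2v=L_iu_i=-L_eu_e&&\text{in }(U\cap H)\times\mathbb R,\\
&u_e=\nu\cdot\sigma_e\nabla u_e=\nu\cdot\sigma_i\nabla u_i=0&&\text{on }\Gamma\times\mathbb R,\\
&u_i=u_e=0&&\text{for }T\le0.
\end{aligned}\tag{5.2}
$$

Elliptic regularity, applied repeatedly to all $T$-derivatives, shows that these functions are smooth up to $\Gamma\times\mathbb R$. The missing Cauchy datum is

$$b=u_i|_{\Gamma\times\mathbb R}=v|_{\Gamma\times\mathbb R}.$$

**Proposition 4.** *If $U$ is a window, then $b=0$ on $\Gamma_0\times\mathbb R$ for some nonempty open $\Gamma_0\subset\Gamma$.*

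Since $\hat\zeta(k)>0$ for $k>0$, this implies (5.1).

### 5.2. Proof for windows of type (E)

In this case (5.2) decouples. With $\phi=\kappa u_i+u_e$,

$$\partial_T^2v=\frac\kappa{1+\kappa}L_ev,\qquad L_e\phi=0.$$

On $\Gamma\times\mathbb R$, both $v$ and $\phi$ have zero conormal derivative, and $\phi=\kappa b$.

Suppose $b\not\equiv0$. Let $T_0$ be the largest time such that $b=0$ on $\Gamma\times(-\infty,T_0)$. Tataru's unique continuation theorem, in its global form [20, 12], gives $v(x,T)=0$ for $T<T_0-d(x,\Gamma)$. In particular, $v=0$ on $\{d(x,x_0)\le r_0\}$ for $T\le T_0-\ell$.

By finite speed of propagation for the Neumann problem, $v=0$ near $x_0$ for $T<T_1:=T_0+(r_0-\ell)/2$. For these times, $\phi(\cdot,T)$ has zero Cauchy data near $x_0$, so it vanishes in $U\cap H$ by (UC). Thus $b=0$ on all of $\Gamma$ for $T<T_1$. This contradicts the choice of $T_0$. ∎

### 5.3. Windows of type (A): a scalar identity and tools

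Extend $u_i,u_e,v$ by zero to $U\times\mathbb R$, and set $N=\nu\cdot\sigma_i\nabla$. By Green's formula and (5.2),

$$\partial_T^2v+L_eu_e=0,\qquad \partial_T^2v-L_iu_i=f,\qquad \langle f,\Phi\rangle:=\int_{\Gamma\times\mathbb R}b\,N\Phi .$$

Let $u$ be the second $T$-primitive of $u_e$ that vanishes for $T\le0$. Then $v=-L_eu$ and $u_i=\partial_T^2u-L_eu$. Therefore $Pu=f$, where

$$P=L_iL_e-\partial_T^2(L_i+L_e).$$

Equivalently,

$$\int_{(U\cap H)\times\mathbb R}u\,P^t\Phi=\int_{\Gamma\times\mathbb R}b\,N\Phi\qquad\text{for }\Phi\in C_c^\infty(U\times\mathbb R). \tag{5.3}$$

Let $\omega$ be dual to $T$. Both $P$ and its transpose $P^t$ have principal symbol

$$p=q_iq_e-\omega^2(q_i+q_e)=(q_i+q_e)(c^2-\omega^2).$$

We write $WF_A$ for the analytic wave front set. It is conic, and its projection is the analytic singular support. For real distributions it is also invariant under reversal of covectors, so sign conventions do not matter below.

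An *analytic symbol* is a sum $A=\sum_{k\le\tau/C'}A_k\tau^{-k}$, where the $A_k$ are holomorphic on a fixed neighbourhood, $|A_k|\le C^{k+1}k!$, and $C'$ is large. A quantity is *negligible* if it is $O(e^{-\epsilon\tau})$ as $\tau\to\infty$ for some $\epsilon>0$, uniformly for parameters near their base values.

We use five standard facts.

**(F1) FBI criterion** [19, §6]. For $\rho=(Y,\eta)$, put

$$\varphi_0(X',\rho)=(X'-Y)\cdot\eta+\tfrac i2(X'-Y)^2 .$$

Let $\rho_0=(Y_0,\eta_0)$ with $\eta_0\ne0$. Let $A(X',\rho;\tau)$ be an analytic symbol with $A_0(Y_0,\rho_0)\ne0$, and let $\chi$ be a cutoff equal to $1$ near $Y_0$. If $\int e^{i\tau\varphi_0}A\chi b\,dX'$ is negligible for real $\rho$ near $\rho_0$, then $\rho_0\notin WF_A(b)$.

**(F2) Decay at a regular covector** [19, §6], [9, §8.4]. Let $\psi$ be holomorphic near a real point $X_1$, with $\psi(X_1)=0$ and $\psi'(X_1)$ real and nonzero. Assume $\operatorname{Im}\psi\ge c_0|X-X_1|^2$ for real $X$, and $(X_1,\psi'(X_1))\notin WF_A(u)$. Fix a small complex neighbourhood $\mathcal N$ of $X_1$ and a cutoff $\chi$, supported in $\mathcal N$ and equal to $1$ near $X_1$. Then

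$$\Big|\int e^{i\tau\psi}A\chi u\,dX\Big|\le Ce^{-\epsilon\tau}\sup_{\mathcal N}|A|$$

for every holomorphic $A$ on $\mathcal N$. To see this, write $u$ locally as a finite sum of boundary values from wedges, each containing a direction $\theta$ with $\theta\cdot\psi'(X_1)>0$, and move the contour in the direction $i\theta$.

**(F3) Analytic amplitudes.** Let $\varphi$ be holomorphic near a point, possibly with holomorphic parameters.

- (a) If $p(X,\varphi_X')\ne0$, there is an analytic symbol $A$ with $A_0=1/p(X,\varphi_X')$ such that $\tau^{-4}e^{-i\tau\varphi}P^t(e^{i\tau\varphi}A)-1$ is negligible. This is the Boutet de Monvel–Krée inversion theorem [19, §1]. The $A_k$ are unique, so the construction patches over compact parameter sets.
- (b) If $p(X,\varphi_X')\equiv0$ and $\partial_{\xi_3}p(X,\varphi_X')\ne0$, there is an analytic symbol $A$, equal to $1$ on $x_3=0$, such that $e^{-i\tau\varphi}P^t(e^{i\tau\varphi}A)$ is negligible [19, §9], [8, Theorem 2.8.1].

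**(F4) Propagation** [19, §9]. Let a null bicharacteristic of $p$ avoid $WF_A(Pu)$, and let the fibre gradient of $p$ be nonzero on it. Then it is either contained in $WF_A(u)$ or disjoint from it.

**(F5) Microlocal Holmgren theorem** [9, Theorem 8.5.6]. If a real analytic function $\psi$, restricted to $\operatorname{supp}b$, has a local extremum at $X'$ and $d\psi(X')\ne0$, then $(X',d\psi(X'))\in WF_A(b)$.

Near a point of $\Gamma$ we use analytic coordinates $(x',x_3)$ with $H=\{x_3>0\}$ and $dx_3=\nu$ on $\Gamma$. Write $X'=(x',T)$ and $X=(X',x_3)$. The covector dual to $X'$ is $(\xi',\omega)$. The surface measure has a positive analytic density, which we absorb into amplitudes.

### 5.4. Two boundary regularity lemmas

**Lemma 5.** *Let $\rho_0=(X_0';\xi',\omega)$ be a nonzero covector on $\Gamma\times\mathbb R$, and put $X_0=(X'_0,0)$. If $z\mapsto p(X_0;\xi',z,\omega)$ has a nonreal root, then $\rho_0\notin WF_A(b)$.*

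**Proof.** The polynomial is real, so it has a root $z_0$ with $\operatorname{Im}z_0>0$. Let $k$ be its multiplicity. Take a small circle $\mathcal C$ about $z_0$ in the upper half-plane, with no other root on or inside it.

Apply (F3a) to $\varphi=\varphi_0(X',\rho)+zx_3$, with parameters $\rho$ near $\rho_0$ and $z$ near $\mathcal C$. Define

$$\Psi=\oint_{\mathcal C}e^{i\tau(\varphi_0+zx_3)}A(X,z,\rho;\tau)\,(z-z_0)^{k-1}\,dz .$$

For real $X,\rho$ with $x_3\ge0$, the exponential has modulus at most $e^{-c_0\tau(|X'-Y|^2+x_3)}$. Also,

$$\oint_{\mathcal C}e^{i\tau zx_3}(z-z_0)^{k-1}\,dz=0 .$$

Hence $P^t\Psi$ is negligible in $x_3\ge0$. If $\chi$ is a cutoff with small support, equal to $1$ near $X_0$, then $P^t(\chi\Psi)$ is negligible there too. By (5.3), so is $\int b\,\chi\,N\Psi$.

On $x_3=0$ we have $N\Psi=i\tau e^{i\tau\varphi_0}\widetilde A$, up to a negligible error, where $\widetilde A$ is an analytic symbol. Its leading term at the base point is

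$$\oint_{\mathcal C}\frac{n(z)(z-z_0)^{k-1}}{p(X_0;\xi',z,\omega)}\,dz,\qquad n(z)=\nu\cdot\sigma_i(\xi'\cdot dx'+z\nu).$$

Since $\operatorname{Im}n(z_0)=(\nu\cdot\sigma_i\nu)\operatorname{Im}z_0\ne0$, the integrand has a simple pole with nonzero residue. The lemma follows from (F1). ∎

Now fix a normal chord in $U$. For each $T$, the curve

$$\beta_T(r)=(x(r),\,T-r;\ \xi(r),\,1)$$

is a reparametrized null bicharacteristic of $p$. It runs backward in time, and $\partial_\omega p\ne0$ on it.

**Lemma 6.** *If $\beta_T(L)\notin WF_A(f)$, then $\rho_0=(x(0),T;\ \xi'=0,\ \omega=1)$ is not in $WF_A(b)$.*

**Proof.** Continue the chord slightly past $r=L$. It leaves $\overline H$, and there $u=0$. For $r>0$ the continued curve avoids $WF_A(f)$, because $f$ is supported on $\Gamma\times\mathbb R$. By (F4),

$$\beta_T(r)\notin WF_A(u)\qquad(0<r\le L). \tag{5.4}$$

We transfer this regularity to the boundary with a Gaussian beam.

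*The beam.* At $X_0=(x(0),T)$,

$$p(X_0;0,z,1)=z^2\big(q_i(\nu)q_e(\nu)z^2-q_i(\nu)-q_e(\nu)\big).$$

Thus $\xi(0)=z_0\nu$, where $z_0>0$ is a simple root. By the Cauchy–Kovalevskaya theorem, there is a holomorphic $\varphi(X,\rho)$ near $(X_0,\rho_0)$ with

$$p(X,\varphi_X')=0,\qquad \varphi|_{x_3=0}=\varphi_0,\qquad \partial_{x_3}\varphi(X_0,\rho_0)=z_0 .$$

Let $A$ be the amplitude from (F3b).

Near $X_0$, write the projection of $\beta_T$ as $X'=\pi(x_3)$. The curve $\beta_T$ lies in the graph of $\varphi_X'(\cdot,\rho_0)$. By Euler's identity for $p$, the phase $\varphi(\cdot,\rho_0)$ is zero along its projection. So $\operatorname{Im}\varphi$ and its gradient vanish there. Since $\operatorname{Im}\varphi''_{X'X'}=I$ at $X_0$, Taylor's formula gives

$$\operatorname{Im}\varphi(X,\rho_0)\ge\tfrac14|X'-\pi(x_3)|^2 \tag{5.5}$$

in a neighbourhood of $X_0$.

*The cutoffs.* Let $\chi$ be a cutoff supported in that neighbourhood and equal to $1$ near $X_0$. Choose $\epsilon>0$ so small that $(\pi(x_3),x_3)$ lies in the interior of $\{\chi=1\}$ for $0\le x_3\le2\epsilon$. Put

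$$\vartheta(x_3)=\sqrt{\frac\tau{2\pi}}\int_{x_3}^\infty e^{-\tau(r-\epsilon)^2/2}\,dr,\qquad \Phi=\chi\,\vartheta\,e^{i\tau\varphi}A .$$

On $\operatorname{supp}d\chi\cap\{x_3\ge0\}$, the function $\vartheta e^{i\tau\varphi}A$ and its derivatives are negligible. For $\rho=\rho_0$, this follows from (5.5) where $x_3\le2\epsilon$, and from the decay of $\vartheta$ where $x_3\ge2\epsilon$. It persists for nearby $\rho$, since changing $\rho$ costs at most a factor $e^{C\tau|\rho-\rho_0|}$.

Every derivative of $\vartheta$ is a polynomial multiple of the Gaussian. Hence in $x_3\ge0$, up to a negligible error,

$$P^t\Phi=\chi\,[P^t,\vartheta](e^{i\tau\varphi}A)=\chi\,e^{i\tau\psi}A^\sharp,\qquad \psi=\varphi(X,\rho_0)+\tfrac i2(x_3-\epsilon)^2 .$$

Here $A^\sharp$ is holomorphic in $X$, and $|A^\sharp|\le C\tau^4e^{C\tau|\rho-\rho_0|}$.

*Conclusion.* By (5.4) and (5.5), the phase $\psi$ satisfies the hypotheses of (F2) at $X_1=(\pi(\epsilon),\epsilon)$. Its imaginary part is positive elsewhere on $\operatorname{supp}\chi$. So the left side of (5.3) is negligible for $\rho$ close to $\rho_0$.

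At $x_3=0$, both $\vartheta-1$ and $\vartheta'$ are negligible. Thus $N\Phi=i\tau\chi e^{i\tau\varphi_0}\widetilde A$ there, up to a negligible error. The analytic symbol $\widetilde A$ has leading term $z_0\,\nu\cdot\sigma_i\nu\ne0$ at the base point. Now apply (F1). ∎

### 5.5. Proof of Proposition 4 for windows of type (A)

**Case (A1).** Lemma 5 applies whenever $\xi'\ne0$. For $\omega\ne0$ this follows from (A1) by scaling. For $\omega=0$ it holds because $p=q_iq_e$. Hence

$$WF_A(b)\subset\{\xi'=0\}. \tag{5.6}$$

The distribution $f$ is obtained from $b\otimes\delta(x_3)$ by a differential operator with analytic coefficients. Consequently, a covector with $\omega\ne0$ can lie in $WF_A(f)$ only if its tangential part lies in $WF_A(b)$. There are two possibilities for the chord.

*The covector $\xi(L)$ is not conormal to $\Gamma$.* Then (5.6) gives $\beta_T(L)\notin WF_A(f)$ for every $T$. By Lemma 6 and (5.6), $b$ is analytic near $(x(0),T)$ for every $T$.

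*The covector $\xi(L)$ is conormal to $\Gamma$.* It points outward, because $\xi\cdot\dot x=c=1$. As $c$ is even in $\xi$, the reversed curve $(x(L-r),-\xi(L-r))$ is also a normal chord.

Suppose $b$ is not analytic near $(x(0),T)$. By Lemma 6 and (5.6), it is not analytic near $(x(L),T-L)$. Using the reversed chord, it is not analytic near $(x(0),T-2L)$. Iterating reaches a negative time, where $b=0$. This is a contradiction.

In both cases, $b$ is analytic near the whole line $\{x(0)\}\times\mathbb R$. It vanishes for $T<0$, so it vanishes near that line.

It remains to make this neighbourhood independent of $T$. Take a coordinate disc $\{|x'|\le R_0\}\subset\Gamma$ centred at $x(0)$, and fix $T_1$. For small $\delta>0$, the ellipsoid

$$\frac{|x'|^2}{R^2}+\frac{(T-T_1)^2}{\delta^2}\le1$$

misses $\operatorname{supp}b$ when $R=\delta$. Increase $R$ to $R_0$. A first contact with the support would occur at a point with $x'\ne0$, where the normal has $\xi'\ne0$. This contradicts (F5) and (5.6). Thus $b=0$ on $\{|x'|<R_0\}\times\mathbb R$.

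**Case (A2).** For $|\hat\xi'|=1$ we have

$$\epsilon^{-2}p(X;\epsilon\hat\xi',\epsilon z,1)=(\epsilon^2q_iq_e-q_i-q_e)(x;\hat\xi',z).$$

The roots of $q_i+q_e$ are nonreal. By Rouché's theorem and compactness, Lemma 5 applies whenever $\omega=1$ and $\xi'$ is small and nonzero.

Suppose $b\not\equiv0$. Let $T_0$ be the least time on its support, and let $Z=\{x:(x,T_0)\in\operatorname{supp}b\}$. We claim that $Z=\Gamma$.

If not, there is a closed coordinate disc whose centre $x'=0$ is not in $Z$ and whose interior meets $Z$. Minimize $T+\epsilon|x'|^2$ over the part of $\operatorname{supp}b$ above this disc. Since $T\ge T_0$ there, a minimizer lies above the interior of the disc. For small $\epsilon$ it has $x'\ne0$. By (F5), the covector $(2\epsilon x',1)$ lies in $WF_A(b)$, contrary to Lemma 5. This proves the claim.

By (F5), it follows that $(x(0),T_0;0,1)\in WF_A(b)$. But $f=0$ near time $T_0-L$, so this contradicts Lemma 6. Hence $b\equiv0$. ∎

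## 6. Identification of the scar and the stimulus

The intersection of two Lipschitz domains need not be Lipschitz. The next lemma justifies conservation of charge on it.

**Lemma 7.** *Let $M_1,M_2\subset\mathbb R^3$ be bounded Lipschitz domains, and let $G$ be a component of $M_1\cap M_2$. Let $\sigma$ be a Lipschitz conductivity. Suppose $u_j\in H^1(M_j)$ solves $-\operatorname{div}(\sigma\nabla u_j)=f_j\in L^\infty(M_j)$ with zero conormal derivative. If $u_1=u_2$ in $G$, then $\int_Gf_j=0$.*

**Proof.** Let $d_j=\operatorname{dist}(\cdot,\mathbb R^3\setminus M_j)$. We first show that

$$\lim_{\epsilon\to0}\frac1\epsilon\int_{\{0<d_j<\epsilon\}}|\sigma\nabla u_j\cdot\nabla d_j|=0. \tag{6.1}$$

We use the $L^2$ theory of the Neumann problem on Lipschitz domains; see [10], and [13, 16] for variable coefficients. For a solution of the homogeneous equation with $L^2$ Neumann data, it states that the nontangential maximal function of the gradient is in $L^2$, and that the data are attained nontangentially almost everywhere.

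Subtract from $u_j$ a solution, in a large ball, of the equation with right-hand side $\mathbf 1_{M_j}f_j$. That solution is $C^1$ on $\overline{M_j}$, so the quoted theory applies to the difference. It follows that the maximal function $(\nabla u_j)^*$ lies in $L^2(\partial M_j)$. Moreover, with $\nu_j$ the inward normal, $\nu_j(Q)\cdot\sigma\nabla u_j(x)\to0$ as $x\to Q$ nontangentially, for almost every $Q$.

Where $d_j$ is differentiable, its gradient is the unit vector pointing away from the nearest boundary point. So $\nabla d_j(x)\to\nu_j(Q)$ nontangentially at every $Q$ with a tangent plane.

In a boundary chart with vertical direction $e$, the layer $\{0<d_j<\epsilon\}$ is contained in $\{Q+te:0<t<C\epsilon\}$. For almost every $Q$, the average of the integrand in (6.1) over this segment tends to zero. It is bounded by $C(\nabla u_j)^*(Q)$. Dominated convergence proves (6.1).

Now let $d=\min(d_1,d_2)$. The function $\theta_\epsilon=\mathbf 1_G\min(1,d/\epsilon)$ is Lipschitz on $\mathbb R^3$, since $d=0$ on $\partial G$. Use it as a test function for $u_1$. We have $\nabla d=\nabla d_j$ almost everywhere on $\{d=d_j\}$, and $\nabla u_1=\nabla u_2$ in $G$. Hence

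$$\Big|\int_Gf_1\theta_\epsilon\Big|\le\sum_{j=1}^2\frac1\epsilon\int_{\{0<d_j<\epsilon\}}|\sigma\nabla u_j\cdot\nabla d_j|\longrightarrow0 .$$

So $\int_Gf_1=0$. Finally, $f_2=f_1$ in $G$. ∎

**Proof of Theorems 1 and 2.** In both theorems, (4.3) and (5.1) hold. For Theorem 2, (5.1) follows from Proposition 3 with $O_jv=v|_\Gamma$.

Let $G$ be the component of $M_1\cap M_2$ containing $U\cap H$. For $\lambda\ge0$, let $v_j^\lambda$ be the orthogonal projection of $g_j$ onto $\ker(B_j-\lambda)$. It is zero if $\lambda$ is not an eigenvalue, and it is bounded by §3. Put

$$u_{e,j}^\lambda=E_jv_j^\lambda,\qquad u_{i,j}^\lambda=v_j^\lambda+u_{e,j}^\lambda .$$

By (3.1), the differences $W_k=u_{k,1}^\lambda-u_{k,2}^\lambda$, for $k=i,e$, satisfy

$$-L_iW_i=\lambda(W_i-W_e)=L_eW_e\quad\text{in }G .$$

Take residues at $\mu=-\lambda$ in (4.3) and (5.1). The first shows that $W_e=0$ in $\Omega_0$, so $W_e$ has zero Cauchy data on $\Gamma$. The second then gives $W_i=0$ on $\Gamma_0$. The conormal derivative of $W_i$ also vanishes there. By (UC), $W_i=W_e=0$ in $G$.

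Thus $v_1^\lambda=v_2^\lambda$ in $G$ for every $\lambda$. Summing the eigenfunction expansions gives

$$g_1=g_2\quad\text{in }G. \tag{6.2}$$

If $M_1=M_2$, then $G=M_1$, and part 1 follows.

For part 2, note that $v_j^0$ is the constant $\bar g_j=|M_j|^{-1}\int_{M_j}g_j$. Hence $\bar g_1=\bar g_2\ne0$. For $\lambda>0$, Lemma 7 applied to $u_{i,1}^\lambda$ and $u_{i,2}^\lambda$ gives $\int_Gv_j^\lambda=0$. Summing over $\lambda$, we find

$$\int_Gg_j=|G|\,\bar g_j\ne0 .$$

So $G$ meets $S$. Since $S$ is connected and lies in $M_1\cap M_2$, it is contained in $G$. Therefore

$$|G|\,\bar g_j=\int_Gg_j=\int_{M_j}g_j=|M_j|\,\bar g_j ,$$

and $|M_j\setminus G|=0$ for $j=1,2$. The domains $M_1$ and $M_2$ thus have the same closure. A Lipschitz domain is the interior of its closure, so $M_1=M_2=G$. By (6.2), $g_1=g_2$. ∎

## 7. Concluding remarks

**The stationary model.** Lemma 7 also answers the two questions left open in [3], when the healthy regions are Lipschitz domains. Consider $-\operatorname{div}(A\nabla u_j)+u_j^3=f$ in $M_j\subset\mathbb R^3$, with Neumann conditions and a Lipschitz conductivity $A$. Let $f\ge0$ be bounded and nonzero, and let it vanish outside a domain $S$ with $U\cap H\subset S\subset M_1\cap M_2$.

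The solutions are bounded and nonnegative by the truncation argument of [3], and positive by the strong maximum principle. If $u_1=u_2$ on $\Gamma$, then (UC) gives $u_1=u_2$ in $G$. By Lemma 7,

$$\int_Gu_j^3=\int f=\int_{M_j}u_j^3 .$$

Hence $|M_j\setminus G|=0$, and $M_1=M_2$.

**Limits of the result.** Theorem 1 is a uniqueness statement for a transmembrane stimulus of the form $a(t)g(x)$. Its proof uses only the onset of the recording, and we give no stability estimate. We have not proved it for rectangular pulses, which violate (P), or for unequal anisotropy with a window that is smooth but not analytic.
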